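\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}
\title{A short proof of the classification of $2$-blocks with a Singer cycle acting on a homocyclic defect group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McKernon determined, up to basic Morita equivalence, the $2$-blocks with defect group $(C_{2^m})^n$ whose inertial quotient has an element of order $2^n-1$. We give a simpler proof of the full theorem. Two observations, one on the Frattini subgroup and one on involutions, place the defect group in a quasisimple normal subgroup of odd index. The one delicate case in the classification of the blocks of that subgroup is then settled by counting characters.

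\medskip
Keywords: block theory; basic Morita equivalence; Singer cycles; subsections.
\end{abstract}

\section{Introduction}

Donovan's conjecture predicts that the blocks with a given defect group fall into finitely many Morita equivalence classes. For abelian $2$-groups this was proved in \cite{EEL}, building on the description by Eaton, Kessar, K\"ulshammer and Sambale of the $2$-blocks of quasisimple groups with abelian defect groups \cite{EKKS}. Listing the classes is a separate problem. It has been solved in rank at most four \cite{EL}, and McKernon \cite{McK} solved it in every rank when the inertial quotient contains a Singer cycle. His result is the subject of this paper.

We fix a $2$-modular system $(K,\cO,k)$, with $\cO$ complete, $k$ algebraically closed, and $K$ of characteristic zero and large enough for all groups that occur. Blocks are taken over $\cO$. If $B$ is a block of $G$ with maximal subpair $(D,f)$ and $D$ is abelian, its \emph{inertial quotient} is $N_G(D,f)/C_G(D)$, regarded as a subgroup of $\Aut(D)$. It has odd order.

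\begin{theorem}[McKernon]\label{main}
Suppose that a block $B$ of a finite group $G$ has defect group $D\cong (C_{2^m})^n$, and that its inertial quotient $\EE$ has an element of order $2^n-1$. Then $\EE=E\rtimes F$ with $E\cong C_{2^n-1}$ and $F\leq C_n$, and there is a basic Morita equivalence between $B$ and the principal block of one of
\begin{enumerate}
\item $D\rtimes \EE$;
\item $SL_2(2^n)\rtimes F$, with $F$ acting by field automorphisms;
\item $J_1$.
\end{enumerate}
The second case requires $m=1$, and the third requires $m=1$ and $n=3$.
\end{theorem}

As in \cite{McK}, we reduce to a quasisimple normal subgroup $L$ and apply \cite{EKKS}. So we still rely on the classification of finite simple groups, and on the same general theorems about Morita equivalences. The simplification lies in three steps.
\begin{itemize}
\item In \cite{McK}, the inclusion $D\leq L$ comes from identifying the possible types of $L$ and using supersolvability of $\Out(L)$. We show directly that \emph{every} non-central normal subgroup contains $D$.
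\item Uniqueness of the component is obtained there by embedding a Singer cycle in a wreath product. We multiply two involutions.
\item The last case of \cite{EKKS} is treated there by extracting Lie types from the proof in \cite{EKKS}, computing an inertial quotient with the Bonnaf\'e--Dat--Rouquier theorem \cite{BDR}, and comparing inertial quotients along a chain of normal subgroups. We use only the statement of \cite[Theorem 6.1]{EKKS}, and replace all of this by the inequality $2(2^n-3)\leq 2^n$, which comes from Brauer's theory of subsections.
\end{itemize}

Among later papers, Ardito and McKernon \cite{AM} extend the methods of \cite{McK} to cyclic inertial quotients acting freely. Zhang and Zhou \cite{ZZ} prove that a $2$-block is inertial if its defect group is abelian with no direct factor of order $2$. That result covers the case $m>1$, by a further analysis of groups of Lie type. We use neither paper.

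Section \ref{singer} describes the action of $\EE$, and Section \ref{tools} states the general block theory that we quote. The three steps above are carried out in Section \ref{structure}, and Section \ref{proofsec} completes the proof.

\section{Singer Cycles}\label{singer}

A \emph{Singer cycle} of $GL_n(2)$ is an element of order $2^n-1$. Kantor \cite{Kantor} proved that a subgroup of $GL_n(2)$ containing one has a naturally embedded $GL_{n/s}(2^s)$ as a normal subgroup, for some divisor $s$ of $n$.

For an abelian $2$-group $D$, let $\Omega(D)=\{x\in D: x^2=1\}$ and let $\Phi(D)$ be the Frattini subgroup. A subgroup of $\Aut(D)$ of odd order is faithful on both $D/\Phi(D)$ and $\Omega(D)$ \cite[5.1.4, 5.2.4]{Gor}. In the next lemma, the use of Kantor's theorem and of two defining relations follows \cite{McK}.

\begin{lemma}\label{action}
Let $D\cong (C_{2^m})^n$, and let $A\leq\Aut(D)$ have odd order and contain an element of order $2^n-1$.
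\begin{enumerate}
\item We may identify $\Omega(D)$ with $\FF_{2^n}$ so that $A=\FF_{2^n}^\times\rtimes F$, where $F\leq\Aut(\FF_{2^n})\cong C_n$. In particular $A$ is transitive on the involutions of $D$.
\item Every non-trivial $A$-invariant subgroup of $D$ contains $\Omega(D)$, and every proper one lies in $\Phi(D)$.
\item There are involutions $u,v\in D$ with $C_A(u)\cap C_A(v)=1$.
\item $H^2(A,k^\times)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $GL_{n/s}(2^s)$ has even order unless $s=n$. By Kantor's theorem, $A$ therefore lies between $\FF_{2^n}^\times$ and its normaliser in $GL_n(2)$, which is $\FF_{2^n}^\times\rtimes\Aut(\FF_{2^n})$ \cite[II.7.3]{Hup}. This gives (1).

The map $x\mapsto x^{2^{m-1}}$ induces an $A$-isomorphism $D/\Phi(D)\to\Omega(D)$, so $A$ is irreducible on both groups. This gives (2). For (3), take $u$ to be the element $1$ of the field and $v$ a generator of $\FF_{2^n}^\times$.

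For (4), put $r=|F|$ and $q=2^{n/r}$. There are generators $x$ of $\FF_{2^n}^\times$ and $y$ of $F$ with $y^r=1$ and $yxy^{-1}=x^q$. Consider a central extension of $A$ by $k^\times$. Since $r$th and $(q-1)$th roots exist in $k^\times$, we can rescale lifts $\hat x,\hat y$ of $x,y$ to satisfy the same two relations. These imply $\hat x=\hat x^{q^r}$, that is, $\hat x^{2^n-1}=1$. Hence $|\langle\hat x,\hat y\rangle|\leq|A|$ and the extension splits.
\end{proof}

\section{Collecting Tools}\label{tools}

The results in this section are known, and none of them involves Singer cycles. We write $1_B$ for the idempotent of a block $B$ of $G$. A \emph{$B$-subpair} $(R,e)$ consists of a $2$-subgroup $R$ and a block idempotent $e$ of $kC_G(R)$ with $\Br_R(1_B)e\neq0$. The block is \emph{nilpotent} if every $N_G(R,e)/C_G(R)$ is a $2$-group. For abelian defect groups this holds exactly when the inertial quotient is trivial. Every defect group contains $O_2(G)$.

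\begin{proposition}[{\cite[\S6.8]{Lin}}]\label{cover}
Let $N\lhd G$, and let $B$ be a block of $G$ with defect group $D$ that covers a block $b$ of $N$.
\begin{enumerate}
\item $B$ covers precisely the $G$-conjugates of $b$. If $b$ is $G$-stable, then $1_b1_B=1_B$ and $D\cap N$ is a defect group of $b$.
\item If $G/N$ is a $2$-group, then no other block of $G$ covers $b$. If in addition $b$ is $G$-stable, then $1_B=1_b$ and $G=ND$.
\end{enumerate}
\end{proposition}

A Morita equivalence between blocks is \emph{basic} if it is given by a bimodule with endopermutation source. Such an equivalence preserves the defect group and the fusion system \cite[\S9.10]{Lin}. Puig equivalences are basic, and hence so are isomorphisms of blocks as interior algebras over a common defect group.

Call $B$ \emph{reduced} if, for each $N\lhd G$, it covers a unique block $b_N$ of $N$, and $N\leq Z(G)O_2(G)$ whenever $b_N$ is nilpotent. The Fong--Reynolds and K\"ulshammer--Puig \cite{KP} reductions combine as follows.

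\begin{theorem}[{\cite[Proposition 6.1]{AE}}]\label{reduce}
Every block is basic Morita equivalent to a reduced block.
\end{theorem}

A block with defect group $D$ is \emph{inertial} when there is a basic Morita equivalence with its Brauer correspondent in $N_G(D)$. It is \emph{nilpotent-covered} when it is covered by a nilpotent block of some finite group containing $G$ as a normal subgroup.

\begin{theorem}\label{known}
Let $B$ be a block of $G$ with abelian defect group $D$ and inertial quotient $I$.
\begin{enumerate}
\item {\rm(\cite{Kul}, \cite[6.14.1]{Lin})} If $B$ is inertial and $H^2(I,k^\times)=1$, then $B$ is basic Morita equivalent to $\cO(D\rtimes I)$.
\item {\rm(\cite[Corollary 4.3]{Puig}, \cite{Zhou})} Nilpotent-covered blocks are inertial. If $B$ covers an inertial block of a normal subgroup of odd index, then $B$ is inertial.
\item {\rm(\cite{OT})} If $B$ is Morita equivalent to $\cO D$, then $B$ is nilpotent.
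\item {\rm(\cite{CEKL})} If $D\cong(C_2)^2$, then $B$ is Puig equivalent to the principal block of $D$, $A_4$ or $A_5$.
\item {\rm(\cite{Alp})} Suppose that $B$ is principal and $G=NC_G(D)$, where $N\lhd G$ and $G/N$ is solvable of odd order. Then multiplication by $1_B$ is an isomorphism from the principal block of $N$ onto $B$.
\end{enumerate}
\end{theorem}

Finally, let $k(b)$ and $l(b)$ denote the numbers of irreducible ordinary and Brauer characters in a block $b$. For the following, see \cite[V.9]{Feit} and \cite[Chapters 1 and 4]{Sam}.

\begin{proposition}[Brauer]\label{brauer}
Let $b$ be a block of a finite group $X$ with maximal subpair $(D,e)$ and inertial quotient $I$, where $D$ is elementary abelian. For $u\in D$, let $b_u$ be the block of $C_X(u)$ given by the unique subpair $(\langle u\rangle,e_u)\leq(D,e)$.
\begin{enumerate}
\item $b_u$ has maximal subpair $(D,e)$ and inertial quotient $C_I(u)$.
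\item $k(b)=\sum_u l(b_u)$, where $u$ runs over representatives of the $I$-orbits on $D$.
\item If $C_I(v)=1$ for some $v\in D$, then $k(b)\leq|D|$.
\end{enumerate}
\end{proposition}

The reason for (3) is that $b_v$ is nilpotent, with Cartan matrix $(|D|)$. The generalised decomposition numbers for the major subsection $(v,b_v)$ are then $k(b)$ non-zero integers whose squares add up to $|D|$.

\section{Subgroup Structure}\label{structure}

We begin with a criterion for a covered block to be nilpotent. The commutator calculation in it goes back to \cite{KK}, and the lemma could also be deduced from \cite[Propositions 2.4 and 2.5]{EL}.

\begin{lemma}\label{frattini}
Let $B$ be a block of $G$ with abelian defect group $D$, covering a $G$-stable block $b$ of $N\lhd G$. If $D\cap N\leq\Phi(D)$, then $b$ is nilpotent.
\end{lemma}

\begin{proof}
Put $X=ND$. By Proposition \ref{cover}, $1_b$ is the idempotent of a block $\hat b$ of $X$. Since $1_b1_B=1_B$, we have $\Br_D(1_b)\neq0$, so $D$ lies in a defect group $P$ of $\hat b$. Both $P\cap N$ and $D\cap N$ are defect groups of $b$, and so $P=D(P\cap N)=D$. As $X/N$ is abelian,
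\[ [D,N_X(D)]\leq D\cap N\leq\Phi(D). \]
Thus $\hat b$ has trivial inertial quotient, and is nilpotent.

Let $(R,e)$ be a $b$-subpair, and let $\hat e$ be the unique block of $kC_X(R)$ covering $e$. Then $(R,\hat e)$ is a $\hat b$-subpair stabilised by $N_N(R,e)$. So $N_N(R,e)/C_N(R)$ embeds in the $2$-group $N_X(R,\hat e)/C_X(R)$.
\end{proof}

The next proposition is the whole of our reduction. The first paragraph of its proof follows \cite{WZZ,McK}, and the chief factor argument at the end is a case of \cite[Lemma 2.4]{Ard}.

\begin{proposition}\label{component}
Let $B$ satisfy the hypotheses of Theorem \ref{main}. Suppose that $B$ is reduced and that $D$ is not normal in $G$. Then $Z(G)$ has odd order, and $G$ has a quasisimple normal subgroup $L$ of odd index with $D\leq L$ and $C_G(L)=Z(G)$.
\end{proposition}

\begin{proof}
Suppose that $O_2(G)\neq1$. Then $\Omega(D)\leq O_2(G)\leq D$ by Lemma \ref{action}(2). The normal subgroup $C=C_G(O_2(G))$ contains $D$, and the inertial quotient of $b_C$ centralises $\Omega(D)$. Hence $b_C$ is nilpotent and $D\leq Z(G)O_2(G)$. This forces $D=O_2(G)$, a contradiction. So $O_2(G)=1$, and $Z(G)$ has odd order.

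If $N\lhd G$ does not contain $D$, then $D\cap N\leq\Phi(D)$ by Lemma \ref{action}(2), and $b_N$ is nilpotent by Lemma \ref{frattini}. Therefore
\begin{equation}\label{dich}
\text{every normal subgroup of $G$ either contains $D$ or is central.}\tag{$*$}
\end{equation}

The Fitting subgroup has odd order, so it is central. Since $G$ is non-abelian and the generalised Fitting subgroup contains its own centraliser, $G$ has at least one component (a subnormal quasisimple subgroup). Let $N=L_1*\dots*L_t$ be the central product of the components. By \eqref{dich}, $D$ is a defect group of $b_N$. As $Z(N)$ has odd order, $b_N$ may be viewed as a block of $L_1\times\dots\times L_t$ \cite[7.5]{Sam}, and so
\[ D=(D\cap L_1)\times\dots\times(D\cap L_t). \]
Some involution of $D$ lies in a component. All involutions of $D$ are conjugate in $G$, so each of them does. But a product of involutions from two different factors lies in no factor. Hence only one factor is non-trivial, and $D$ lies in a single component $L$.

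For $g\in G$, the group $D^g$ is also a defect group of $b_N$. It is therefore $N$-conjugate to $D$, and $D^g\leq L\cap L^g$. Distinct components meet inside $Z(N)$, so $L^g=L$. Thus $L\lhd G$. Since $D\not\leq Z(L)$, \eqref{dich} gives $C_G(L)=Z(G)$.

Now $G/LZ(G)$ embeds in $\Out(L)$, so $G/L$ is solvable by Schreier's conjecture, a consequence of the classification. If its order were even, some chief factor $Y/Y_0$ of $G$ with $L\leq Y_0$ would be a $2$-group. Proposition \ref{cover}(2), applied to $b_Y$, would then give $Y=Y_0D=Y_0$, which is absurd.
\end{proof}

\subsection{Blocks of Quasisimple Groups}

\begin{theorem}[{\cite[Theorem 6.1]{EKKS}}]\label{ekks}
A $2$-block $b$ of a quasisimple group $L$, with abelian defect group $D$, satisfies at least one of the following.
\begin{enumerate}
\item $b$ is principal, $D$ is elementary abelian, and $L/Z(L)$ is $SL_2(2^a)$, $J_1$ or a simple Ree group ${}^2G_2(q)$.
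\item $L=Co_3$ and $b$ is its block with defect group $(C_2)^3$.
\item $b$ is nilpotent-covered.
\item $D\cong D_0\times(C_2)^2$ for some $D_0$, and $b$ is Morita equivalent to $\cO D_0\otimes_{\cO}b_1$, where $b_1$ is a block with defect group $(C_2)^2$.
\end{enumerate}
\end{theorem}

In \cite{EKKS}, the algebra in (4) appears as a block of a direct product $M_0\times M_1$ with $M_0$ abelian. Our $D_0$ is the Sylow $2$-subgroup of $M_0$.

Some blocks on this list are equivalent to each other. For the Ree groups, the following is due to Landrock--Michler and Okuyama.

\begin{theorem}[{\cite[\S1]{KMN}}]\label{ree}
The principal block of ${}^2G_2(q)$ and the block of $Co_3$ with defect group $(C_2)^3$ are Puig equivalent to the principal block of $\Aut(SL_2(8))=SL_2(8)\rtimes C_3$.
\end{theorem}

\subsection{Subsection Analysis}

Case (4) of Theorem \ref{ekks} describes $b$ only up to Morita equivalence. This is enough, because we need just one numerical invariant.

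\begin{lemma}\label{count}
In the situation of Proposition \ref{component}, let $b=b_L$. If $m=1$ and $k(b)-l(b)=2^n-3$, then $n\leq2$.
\end{lemma}

\begin{proof}
Let $(D,f)$ be the $B$-subpair defining $\EE$. Since $\Br_D(1_b)f=f$, there is a $b$-subpair $(D,e)$ such that $f$ covers $e$. Put $H=N_G(D,e)$, and let $A$ be its image in $\Aut(D)$. The blocks of $C_L(D)$ covered by $f$ are conjugate under $C_G(D)$, so $N_G(D,f)\leq HC_G(D)$ and $\EE\leq A$. The inertial quotient $I$ of $b$ is the image of $H\cap L$, so it is normal of odd index in $A$. Thus $A$ has odd order, and Lemma \ref{action} applies to it. Choose $u,v$ as in part (3) of that lemma.

The group $H$ permutes the pairs $(w,b_w)$, for $1\neq w\in D$, transitively. Hence $l(b_w)=l(b_u)$ for all such $w$. Since $I\lhd A$, the $I$-orbits on $D\setminus\{1\}$ have equal length, so their number $c$ divides $2^n-1$. Proposition \ref{brauer}(2) reads
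\[ 2^n-3=c\cdot l(b_u). \]
As $2^n-1$ and $2^n-3$ are coprime, $c=1$ and $l(b_u)=2^n-3$.

Now apply Proposition \ref{brauer} to $b_u$, whose inertial quotient is $C_I(u)$. The orbits $\{1\}$ and $\{u\}$ each contribute $l(b_u)$ to $k(b_u)$, while $v$ has trivial stabiliser in $C_I(u)$. Therefore
\[ 2(2^n-3)=2\,l(b_u)\leq k(b_u)\leq2^n, \]
and $2^n\leq6$.
\end{proof}

\section{Proof of the main theorem}\label{proofsec}

\begin{proof}[Proof of Theorem \ref{main}]
The structure of $\EE$ is given by Lemma \ref{action}(1). Basic Morita equivalences preserve $D$ and the action of $\EE$, so by Theorem \ref{reduce} we may take $B$ to be reduced. If $B$ is inertial, then it is basic Morita equivalent to $\cO(D\rtimes\EE)$, by Lemma \ref{action}(4) and Theorem \ref{known}(1). In particular, we may assume that $D$ is not normal in $G$.

Let $L$ be as in Proposition \ref{component}, and put $Z=Z(G)$. The block $b=b_L$ has defect group $D$, and it is not nilpotent because $B$ is reduced. We take the four cases of Theorem \ref{ekks} in turn.

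\begin{itemize}
\item In case (1), $m=1$. The Schur multiplier of $L/Z(L)$ has order at most $2$ and $|Z(L)|$ is odd, so $L$ is simple. Moreover $\Aut(L)$ is the split extension of $L$ by its cyclic group of field automorphisms, taken to be trivial for $J_1$; see \cite{Atlas} for these facts. Thus $G/LZ$ is cyclic, and so $G/L$ is abelian.

As $b$ is principal, $B$ contains an irreducible character $\mu$ of $G/L$, necessarily linear. The automorphism $g\mapsto\mu(g)g$ of $\cO G$ fixes $D$ pointwise and carries $B$ to the principal block. That block maps isomorphically onto the principal block of $G/Z$, since $|Z|$ is odd. We may therefore assume that $B$ is principal and $G=L\rtimes F_0$, where $F_0$ is a group of field automorphisms of odd order.

If $L=J_1$, then $G=J_1$ and $n=3$. If $L=SL_2(2^a)$, then $a=n$ and $\EE=N_G(D)/C_G(D)\cong\FF_{2^n}^\times\rtimes F_0$, so $F_0=F$. If $L={}^2G_2(q)$, then $F_0$ centralises ${}^2G_2(3)$, which contains a Sylow $2$-subgroup of $L$. Hence $G=LC_G(D)$. By Theorems \ref{known}(5) and \ref{ree}, $B$ is then Puig equivalent to the principal block of $SL_2(8)\rtimes C_3$, and comparing defect groups and inertial quotients gives $n=|F|=3$.

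\item In case (2), $\Out(L)=1$, so $G=L\times Z$ and $B\cong b$ as interior $D$-algebras. Theorem \ref{ree} again gives $SL_2(8)\rtimes C_3$, with $m=1$ and $n=|F|=3$.

\item In case (3), $B$ is inertial by Theorem \ref{known}(2), because $[G:L]$ is odd.

\item In case (4), the homocyclic group $D$ has a direct factor $(C_2)^2$, so $m=1$ and $n\geq2$. Since $b$ is not nilpotent, parts (3) and (4) of Theorem \ref{known} show that $b_1$ is Morita equivalent to the principal block of $A_4$ or $A_5$. Hence $k(b)=4|D_0|=2^n$ and $l(b)=3$, and Lemma \ref{count} gives $n=2$. So $B$ itself has a Klein four defect group, with $\EE\cong C_3$ and $F=1$. By Theorem \ref{known}(4), it is Puig equivalent to the principal block of $A_4\cong D\rtimes\EE$ or of $A_5\cong SL_2(4)$.
\end{itemize}

In each case $B$ is as claimed. Groups other than $D\rtimes\EE$ arose only for $m=1$, and $J_1$ only for $n=3$.
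\end{proof}

\end{document}
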